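\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hd}{{H^{-1}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of ergodicity for a singular-degenerate\\ stochastic porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A short proof is given of Neuß's theorem that a stochastic porous medium
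  equation from self-organised criticality has exactly one invariant
  probability measure. It rests on a single pathwise comparison with the
  stochastic heat equation. The argument applies to every non-zero additive
  noise of trace class in $L^2$, and it also shows that the transition
  probabilities converge.
\end{abstract}

\section{Introduction}
The subject of this note is the equation
\begin{equation}\label{eq:spde}
  \d X_t \in \Delta\phi(X_t)\,\d t + B\,\d W_t,\qquad X_0=x,
\end{equation}
posed on a bounded interval $\cO$ with homogeneous Dirichlet data. Here $\phi$
is the maximal monotone graph with $\phi(r)=0$ for $\abs{r}<1$ and $\phi(r)=r$
for $\abs{r}>1$, and $BW$ is a trace-class Wiener process in $L^2(\cO)$.
Equations of this kind are continuum versions of sandpile models, in which
mass only moves where it exceeds a threshold (see \cite{BGN}). Neuß
\cite[Theorem 2.1]{Neuss-erg} proved that \eqref{eq:spde} has a unique
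invariant probability measure on $\Hd$, provided that a finite linear
combination $g$ of the modes of the noise satisfies $g>1$ almost everywhere.

The proof in \cite{Neuss-erg} verifies the lower-bound criterion of
Komorowski, Peszat and Szarek \cite{KPS}, which asks for a state whose
neighbourhoods are visited with positive frequency from every starting point.
This state is found as the long-time limit of the deterministic equation with
forcing $g$. Reaching it takes an $L^\infty$ energy estimate, a convergence
theorem for forced gradient flows, a comparison principle, a stability
estimate with respect to the noise and a small-ball estimate.

We use neither the criterion nor these five ingredients. Our starting point is
that \eqref{eq:spde} is linear above the threshold. Let $L$ solve the
stochastic heat equation with the same noise and $L_0=0$. Convexity gives
\begin{equation}\label{eq:idea}
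  \int_0^T\norm{X_t-L_t}_{L^2}^2\,\d t
  \leq \norm{x}_{\Hd}^2+\int_0^T\!\!\int_\cO (1-L_t^2)_+\,\d\xi\,\d t .
\end{equation}
The last term does not depend on $x$. For each $T$ it is less than $1$ with
positive probability, because the Gaussian field $L$ can be shifted as far as
we like. On this event any two solutions are close to $L$ on average over
$[0,T]$, and hence close to each other. As their distance never increases, a
stationary pair of solutions must therefore coincide. One application of the
Krylov--Bogoliubov argument to pairs of solutions then yields existence and
uniqueness together, with tightness again supplied by \eqref{eq:idea}.

\subsection{Literature}
Solutions to \eqref{eq:spde} were constructed in \cite{Neuss-wp} in the sense
of stochastic variational inequalities (SVI). The closest work to ours is
\cite{Neuss-erg}, which adapts the method of Gess and Tölle \cite{GT1,GT2} and
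contains the only earlier proof of the theorem known to us. Our preparatory
Lemmas \ref{lem:contraction} and \ref{lem:semigroup} are variants of
\cite[Lemmas 3.7 and 3.8]{Neuss-erg} and are proved again below. The idea of
leaving the degenerate region by a Girsanov shift of the noise is also
present there.

Among related results, \cite{LT} treats weakly dissipative drifts without any
non-degeneracy of the noise, but needs a strict monotonicity which $\phi$
lacks. Weighted $L^1$ estimates are used for porous media equations in
\cite{DGT}. For the two-phase Stefan problem, whose nonlinearity also has a
flat piece, invariant measures are obtained by the Krylov--Bogoliubov theorem
in \cite{BDPR}, and uniqueness under pure jump noise is derived from
irreducibility in \cite{GSZZ}.

The general devices in our proof are well known. Subtracting the stochastic
convolution and averaging in time are classical, see \cite{DPZ-erg}. So is the
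study of the invariant measures of a coupled process, see \cite{Liggett}. A
non-increasing distance is combined with rare favourable stretches of noise in
\cite{DV}. That noise can synchronise a system by carrying it to a region
where the drift contracts is an idea from \cite{FGS}. What we add is the
estimate \eqref{eq:idea}, a pathwise variational inequality with $L$ as the
test process, and the observation that it suffices.

\subsection{Structure of the paper}
Section \ref{sec:setting} recalls how the solutions are defined and states
Theorem \ref{thm:main}. Section \ref{sec:proof} contains four lemmas, followed
by the proof of the theorem. An elementary bound on the regularised potential
is checked in Appendix \ref{app:yosida}.

\subsection{Notation}
We write $L^2=L^2(\cO)$, with norm $\norm{\cdot}_2$ and inner product
$\langle\cdot,\cdot\rangle_2$. The Dirichlet Laplacian is $\Delta$, and
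$\lambda>0$ is the first eigenvalue of $-\Delta$. The dual $\Hd$ of
$H^1_0(\cO)$ carries the norm $\norm{u}_{-1}=\lVert(-\Delta)^{-1/2}u\rVert_2$,
so that $\lambda\norm{u}_{-1}^2\leq\norm{u}_2^2$. Closed balls of $L^2$ are
compact in $\Hd$. In particular $\norm{\cdot}_2$, extended by $+\infty$, is
lower semicontinuous on $\Hd$. Finally, $r_+=\max\{r,0\}$.

\section{Setting and main result}\label{sec:setting}
Let $\cO=(-1,1)$, let $W$ be a cylindrical Wiener process on a separable
Hilbert space $U$, and let $B\colon U\to L^2$ be a Hilbert--Schmidt operator.
We have $\phi=\partial\psi$ for $\psi(r)=\frac12(r^2-1)_+$. For
$\eps\in(0,1]$ put
\begin{equation}\label{eq:psi-eps}
  \psi_\eps(r)=\frac{\eps}{2}r^2+\min_{s\in\R}\Big\{\psi(s)+\frac{(r-s)^2}{2\eps}\Big\},
  \qquad \phi_\eps=\psi_\eps'.
\end{equation}
Thus $\phi_\eps$ is the sum of $\eps\,\mathrm{id}$ and the Yosida
approximation of $\phi$. The function $\psi_\eps$ is convex, and by Appendix
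\ref{app:yosida}
\begin{equation}\label{eq:sandwich}
  \psi(r)\leq\psi_\eps(r)\leq\psi(r)+\frac{\eps}{2}r^2 .
\end{equation}

We use the following standard facts on monotone equations in the Gelfand
triple $L^2\subset\Hd\subset(L^2)^*$, see \cite[Example 4.1.11, Theorems 4.2.4
and 4.2.5, Section 4.3]{LR}. Let $\beta\colon\R\to\R$ be Lipschitz with
$\beta(0)=0$ and $\beta'\geq c>0$. For every initial value in $\Hd$, the
equation
\begin{equation}\label{eq:regular}
  \d Y_t=\Delta\beta(Y_t)\,\d t+B\,\d W_t
\end{equation}
has a unique variational solution, with paths in
$C([0,\infty);\Hd)\cap L^2_{\mathrm{loc}}([0,\infty);L^2)$. Let $\tilde Y$ be
a second solution with the same noise, and with a possibly different
nonlinearity $\tilde\beta$ of this type. The pair $(Y,\tilde Y)$ solves a
monotone equation in the product triple, so it is a time-homogeneous Markov
process. The noise cancels in $Y-\tilde Y$, and the chain rule gives, almost
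surely for all $s\leq t$,
\begin{equation}\label{eq:chain}
  \lVert Y_t-\tilde Y_t\rVert_{-1}^2
  +2\int_s^t\big\langle\beta(Y_r)-\tilde\beta(\tilde Y_r),\,Y_r-\tilde Y_r\big\rangle_2\,\d r
  =\lVert Y_s-\tilde Y_s\rVert_{-1}^2 .
\end{equation}

Denote by $X^{x,\eps}$ the solution to \eqref{eq:regular} with
$\beta=\phi_\eps$ and initial value $x$. The SVI solution to \eqref{eq:spde}
starting from $x\in\Hd$ is constructed in \cite{Neuss-wp} as
\begin{equation}\label{eq:construction}
  X^x=\lim_{n\to\infty}\lim_{\eps\to0}X^{x_n,\eps}
  \quad\text{in }\mathcal{S}_T:=L^2\big(\Omega;C([0,T];\Hd)\big),\quad T>0,
\end{equation}
where $(x_n)$ is any sequence in $L^2$ converging to $x$ in $\Hd$. This
defining formula is all that we need to know about SVI solutions. For bounded
Borel functions $f$ on $\Hd$ set $P_tf(x)=\E f(X^x_t)$.

\begin{thm}\label{thm:main}
  Let $B\neq0$. There is exactly one Borel probability measure $\mu$ on $\Hd$
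  such that
  \[
    \int P_tf\,\d\mu=\int f\,\d\mu\qquad\text{for all }f\in C_b(\Hd),\ t\geq0 .
  \]
  Moreover, for all $x,y\in\Hd$, as $t\to\infty$ we have
  $\norm{X^x_t-X^y_t}_{-1}\to0$ almost surely, and the law of $X^x_t$
  converges weakly to $\mu$.
\end{thm}

The hypothesis of \cite{Neuss-erg} puts a function $g>1$ in the range of $B$,
so Theorem \ref{thm:main} contains \cite[Theorem 2.1]{Neuss-erg}.

The proof goes as follows. Lemmas \ref{lem:contraction} and
\ref{lem:semigroup} carry contractivity and the semigroup property through the
limit \eqref{eq:construction}. Lemma \ref{lem:comparison} is the estimate
\eqref{eq:idea}, and Lemma \ref{lem:gauss} shows that its error term can be
small. We then average the law of $(X^x_t,X^y_t)$ in time and show that the
limit is concentrated on the diagonal.

\section{Lemmas and proof}\label{sec:proof}
\begin{lem}\label{lem:contraction}
  Let $x,y\in\Hd$. Then $X^{x,\eps}\to X^x$ in $\mathcal{S}_T$ for every $T$,
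  and almost surely $t\mapsto\norm{X^x_t-X^y_t}_{-1}$ is non-increasing.
\end{lem}

\begin{proof}
  Since $\phi_\eps$ is increasing, \eqref{eq:chain} shows that
  $t\mapsto\norm{X^{x,\eps}_t-X^{y,\eps}_t}_{-1}$ is non-increasing. Taking
  $y=x_n$ as in \eqref{eq:construction}, we get
  \[
    \limsup_{\eps\to0}\norm{X^{x,\eps}-X^x}_{\mathcal{S}_T}
    \leq\norm{x-x_n}_{-1}+\norm{X^{x_n}-X^x}_{\mathcal{S}_T},
  \]
  and the right-hand side tends to $0$ as $n\to\infty$. Along a subsequence,
  $X^{x,\eps}$ and $X^{y,\eps}$ thus converge almost surely, uniformly on
  $[0,T]$, and the monotonicity passes to the limit.
\end{proof}

\begin{lem}\label{lem:semigroup}
  The formula $Q_tF(x,y)=\E F(X^x_t,X^y_t)$ defines a Feller Markov semigroup
  on $\Hd\times\Hd$. In particular, $(P_t)_{t\geq0}$ is a Feller Markov
  semigroup on $\Hd$.
\end{lem}

\begin{proof}
  By Lemma \ref{lem:contraction} and dominated convergence, $Q_t$ preserves
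  bounded continuous functions, so it is a Feller kernel. It remains to check
  $Q_{s+t}F=Q_sQ_tF$ for bounded $1$-Lipschitz $F$, where the product carries
  the sum norm. Write $Z=(X^x,X^y)$ and $Z^\eps=(X^{x,\eps},X^{y,\eps})$, and
  let $Q^\eps_t$ be the semigroup of $Z^\eps$. By the previous proof, the
  functions $Q^\eps_tF$ are $1$-Lipschitz and converge pointwise and boundedly
  to $Q_tF$. Hence
  \[
    Q_{s+t}F(x,y)=\lim_{\eps\to0}\E\,Q^\eps_tF(Z^\eps_s)
    =\lim_{\eps\to0}\E\,Q^\eps_tF(Z_s)=Q_sQ_tF(x,y).\qedhere
  \]
\end{proof}

We come to the comparison with the heat equation. The solution to
\eqref{eq:regular} with $\beta=\mathrm{id}$ and initial value $0$ is
$L_t=\int_0^te^{(t-s)\Delta}B\,\d W_s$. By the It\^o isometry,
$\E\norm{L_t}_2^2\leq\norm{B}_{\mathrm{HS}}^2/(2\lambda)$. For a measurable
function $\ell$ on $(0,T)\times\cO$ define
\[
  M_T(\ell)=\int_0^T\!\!\int_\cO\big(1-\ell(t,\xi)^2\big)_+\,\d\xi\,\d t\ \leq\ T\abs{\cO}.
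\]

\begin{lem}\label{lem:comparison}
  For $x\in\Hd$ and $T>0$, almost surely
  \[
    \int_0^T\norm{X^x_t-L_t}_2^2\,\d t\leq\norm{x}_{-1}^2+M_T(L).
  \]
\end{lem}

\begin{proof}
  Note that $2\psi(r)=r^2-1+(1-r^2)_+$. For $a,b\in\R$, convexity and
  \eqref{eq:sandwich} therefore give
  \[
    2\phi_\eps(a)(a-b)\geq2\psi_\eps(a)-2\psi_\eps(b)\geq a^2-b^2-(1-b^2)_+-\eps b^2 .
  \]
  Subtracting $2b(a-b)$, we obtain
  \[
    2(\phi_\eps(a)-b)(a-b)\geq(a-b)^2-(1-b^2)_+-\eps b^2 .
  \]
  Insert this into \eqref{eq:chain} with $Y=X^{x,\eps}$ and $\tilde Y=L$. The
  result is
  \begin{equation}\label{eq:comparison-eps}
    \int_0^T\norm{X^{x,\eps}_t-L_t}_2^2\,\d t
    \leq\norm{x}_{-1}^2+M_T(L)+\eps\int_0^T\norm{L_t}_2^2\,\d t .
  \end{equation}
  Let $\eps\to0$ along a sequence for which $X^{x,\eps}\to X^x$ almost surely
  in $C([0,T];\Hd)$. The claim follows from the lower semicontinuity of
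  $\norm{\cdot}_2$ and Fatou's lemma.
\end{proof}

The assumption on the noise enters only through the next lemma.

\begin{lem}\label{lem:gauss}
  If $B\neq0$, then $\P(M_T(L)<1)>0$ for every $T>0$.
\end{lem}

\begin{proof}
  Choose $u\in U$ with $g:=Bu\neq0$, and set
  \[
    w(t,\cdot)=e^{t\Delta}g,\qquad h(t,\xi)=\int_0^tw(s,\xi)\,\d s .
  \]
  We claim that $h\neq0$ almost everywhere in $(0,T)\times\cO$. Under the
  hypothesis of \cite{Neuss-erg} we may take $g>1$, and then $h>0$ because the
  heat kernel is positive. In general, the series
  \[
    w(t,\xi)=\sum_{k\geq1}g_k\,e^{-k^2\pi^2t/4}\sin\frac{k\pi(\xi+1)}{2},
    \qquad 0\neq(g_k)\in\ell^2,
  \]
  shows that $w(t,\cdot)$ is a non-zero entire function for each $t>0$. Thus
  $w\neq0$ almost everywhere. For almost every $\xi$, the function
  $h(\cdot,\xi)$ is $C^1$ on $(0,T)$ with derivative $w(\cdot,\xi)$, so its
  zeros at which $w\neq0$ are isolated. The claim follows by Fubini's theorem.

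  By the claim and dominated convergence, $M_T(L+nh)\to0$ almost surely as
  $n\to\infty$. Fix $n$ with $\P(M_T(L+nh)<1)>0$. By Girsanov's theorem
  \cite[Theorem 10.14]{DPZ}, $(W_t+ntu)_{t\leq T}$ is a cylindrical Wiener
  process under a probability measure $\tilde\P$ equivalent to $\P$. Its
  stochastic convolution is $L+nh$, so
  \[
    \P(M_T(L)<1)=\tilde\P(M_T(L+nh)<1)>0.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Fix $x,y\in\Hd$ and set
  \[
    \Gamma_T=\frac1T\int_0^T\mathrm{Law}(X^x_t,X^y_t)\,\d t,\qquad T\geq1 .
  \]

  \textit{Step 1: Existence.} Lemma \ref{lem:comparison} gives
  \[
    \frac1T\int_0^T\E\norm{X^x_t}_2^2\,\d t
    \leq2\norm{x}_{-1}^2+2\abs{\cO}+\lambda^{-1}\norm{B}_{\mathrm{HS}}^2,
  \]
  and likewise for $y$. Since closed balls of $L^2$ are compact in $\Hd$, the
  family $(\Gamma_T)$ is tight. Let $\Gamma$ be its weak limit along some
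  sequence $T_k\to\infty$. For bounded continuous $F$ and $s\geq0$, Lemma
  \ref{lem:semigroup} shows that $Q_sF$ is continuous and that
  $\abs{\int(Q_sF-F)\,\d\Gamma_T}\leq2s\sup\abs{F}/T$. Hence $\Gamma$ is
  invariant for $(Q_t)$, and its first marginal $\mu$ is invariant for $(P_t)$.

  \textit{Step 2: $\Gamma$ is concentrated on the diagonal.} Let
  $\rho(u,v)=\arctan\norm{u-v}_{-1}$. For $n\in\N$ we have $Q_n\rho\leq\rho$ by
  Lemma \ref{lem:contraction}, and both functions have the same integral with
  respect to $\Gamma$. So $\Gamma$-almost every pair $(u,v)$ satisfies
  $Q_n\rho(u,v)=\rho(u,v)$ for all $n$. For such a pair, Lemma
  \ref{lem:contraction} forces $\norm{X^u_t-X^v_t}_{-1}=\norm{u-v}_{-1}$ for
  all $t\geq0$, almost surely. By Lemma \ref{lem:comparison}, almost surely
  \[
    \lambda n\norm{u-v}_{-1}^2\leq\int_0^n\norm{X^u_t-X^v_t}_2^2\,\d t
    \leq2\norm{u}_{-1}^2+2\norm{v}_{-1}^2+4M_n(L).
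  \]
  The left-hand side is deterministic, and $M_n(L)<1$ with positive
  probability by Lemma \ref{lem:gauss}. Therefore
  \[
    \lambda n\norm{u-v}_{-1}^2\leq2\norm{u}_{-1}^2+2\norm{v}_{-1}^2+4
    \qquad\text{for all }n\in\N,
  \]
  which means that $u=v$.

  \textit{Step 3: Uniqueness and convergence.} By Lemma \ref{lem:contraction}
  and Step 2,
  \[
    \E\lim_{t\to\infty}\rho(X^x_t,X^y_t)\leq\int\rho\,\d\Gamma_{T_k}
    \longrightarrow\int\rho\,\d\Gamma=0 .
  \]
  Thus $\norm{X^x_t-X^y_t}_{-1}\to0$ almost surely, for any choice of $x$ and
  $y$. Let $\nu$ be any invariant probability measure and let $f$ be bounded
  and Lipschitz. By dominated convergence,
  \[
    P_tf(x)-\int f\,\d\nu=\int\E\big[f(X^x_t)-f(X^y_t)\big]\,\nu(\d y)\longrightarrow0
    \qquad(t\to\infty).
  \]
  So $\nu$ is the weak limit of the law of $X^x_t$. This applies to $\mu$ as
  well, whence $\nu=\mu$.
\end{proof}

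The following two remarks are not needed for the theorem.

\begin{Rem}
  The condition $B\neq0$ is necessary. If $B=0$ and $\abs{x}\leq1$ almost
  everywhere, then the chain rule, convexity and \eqref{eq:sandwich} give
  $\norm{X^{x,\eps}_t-x}_{-1}^2\leq2t\int_\cO\psi_\eps(x)\,\d\xi\leq\eps t\abs{\cO}$.
  Hence the Dirac measure at each such $x$ is invariant.
\end{Rem}

\begin{Rem}
  The dimension plays no role. Let $\cO\subset\R^d$ be a bounded, connected,
  smooth domain. Convexity and \eqref{eq:sandwich} give
  $2(\phi_\eps(a)-\phi_\delta(b))(a-b)\geq-\delta a^2-\eps b^2$. Together with
  \eqref{eq:chain} and \eqref{eq:comparison-eps}, this shows that $X^{x,\eps}$
  is Cauchy in $\mathcal{S}_T$ as $\eps\to0$. If $X^x$ denotes the limit, then
  Theorem \ref{thm:main} holds with the same proof. The only change is in Lemma
  \ref{lem:gauss}, where the sine series is replaced by the fact that
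  $e^{t\Delta}g$ is real analytic in $\cO$ and not identically zero for $t>0$.
\end{Rem}

\appendix
\section{Bounds for the regularised potential}\label{app:yosida}
We verify \eqref{eq:sandwich}. Choosing $s=r$ in \eqref{eq:psi-eps} gives the
upper bound. For the lower bound, $2\psi(s)\geq s^2-1$ implies
\[
  2\psi_\eps(r)\geq\eps r^2-1+\min_{s\in\R}\Big\{s^2+\frac{(r-s)^2}{\eps}\Big\}
  =\Big(\eps+\frac1{1+\eps}\Big)r^2-1\geq r^2-1 .
\]
As $\psi_\eps\geq0$, it follows that $2\psi_\eps(r)\geq(r^2-1)_+=2\psi(r)$.

\end{document}
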